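\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Mc}{M_{\mathrm{cov}}}
\newcommand{\fPV}{f_{\mathrm{PV}}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Lorentz invariance and charge quantization on the light front]{Lorentz invariance and charge quantization for all light-front current Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The light-front (LF) quantization of Maxwell's theory with electric and magnetic currents leaves an instantaneous current Hamiltonian undetermined. All Lorentz invariant choices are characterized here for external point dyons on closed world lines. The current Hamiltonian may be any functional of the currents, also a nonlinear one. It is proved that the interaction amplitude is invariant if and only if the Dirac--Schwinger--Zwanziger condition holds and the amplitude equals one universal expression. An invariant Hamiltonian is constructed for every admissible group of charges. The known principal value Hamiltonian is invariant only for even Dirac numbers, while odd ones need an anyonic term. The invariance problem is also solved for all prescriptions of the pole $1/k_-$ and for all string functions which are measures. The Mandelstam--Leibbrandt prescription, smeared strings and Pauli--Villars regulators fail for every nonzero product of charges.
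\end{abstract}

\pacs{11.10.Ef, 11.30.Cp, 14.80.Hv}

\maketitle

\section{Introduction}

The LF description of electric and magnetic charges has two attractive features. Duality acts as a rotation of two transverse fields, and the inverse derivative $\partial_-^{-1}$, which is present anyway, may take over the role of Dirac's string \cite{Dirac}. Both ideas are due to Susskind and are discussed by Brisudov\'a \cite{Bris}. They are useful only if the resulting theory is Lorentz invariant.

Mukherjee and Bhattacharya \cite{MB} quantized Zwanziger's model \cite{Zw} on the LF and obtained an instantaneous interaction between electric and magnetic currents. Later Przeszowski \cite{Prz} gave a gauge invariant canonical formulation. It determines the Hamiltonian up to a functional $H_{cur}$ of the currents, which he chose without a mixed term. His mixed propagator still depends on a null vector $n$. He left open whether Lorentz invariance is recovered, how charge quantization arises, and whether Susskind's conjecture about the strings is true.

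More is known in the equal-time (ET) formulation. One-photon exchange is not invariant \cite{Wein}. Schwinger \cite{Sch66,Sch75} introduced a general string function $f$ and deduced charge quantization by requiring that the amplitude be independent of $f$. He also found that odd functions $f$ double the unit of charge. Brandt, Neri and Zwanziger \cite{BNZ} showed that a straight string enters the world-line amplitude only through an integer intersection number, so that quantization is sufficient for invariance. This mechanism underlies the later treatments of Lechner and Marchetti \cite{LM} and of Terning and Verhaaren \cite{TV}. Quantization also follows if Wilson and 't~Hooft loops are required to be mutually local; see \cite{CH}. These arguments start from a prescribed form of the interaction or of the loop operators. They do not decide whether another $H_{cur}$ could restore invariance for unquantized charges, or give a different invariant theory for quantized ones.

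The aim of this paper is to exclude both possibilities. Our main result, theorem~\ref{T1}, assumes no form for $H_{cur}$. We use only the fact that it is instantaneous, expressed as a factorization property of the kind introduced by Bogoliubov and used by Epstein and Glaser \cite{EG}. The theorem also covers ET Hamiltonians. Theorem~\ref{T2} constructs an invariant LF Hamiltonian for every admissible group of charges. Its intersection-number argument is that of \cite{BNZ}, and its factor of two is the LF form of Schwinger's. Theorem~\ref{T3} proves a converse of \cite{BNZ} for string functions of arbitrary support. To our knowledge, theorems~\ref{T1} and~\ref{T3} are new in any form of dynamics.

In section~2 we express the LF amplitude through fluxes. Section~3 treats a general current Hamiltonian, and section~4 the principal value (PV) Hamiltonian and its correction. In section~5 we turn to other prescriptions, string functions and regulators. The conclusions state the limits of the results. Notation and two analytic facts are collected in Appendix~A, and the proof for measures is given in Appendix~B.

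\section{LF amplitude for electric and magnetic point charges}

We recall the result of \cite{Prz}. For conserved electric and magnetic currents $J^\mu$ and $K^\mu$ put
\be
\hat J_i=J^i+\partial_i\partial_-^{-1}J^+,\qquad \hat K_i=K^i+\partial_i\partial_-^{-1}K^+,
\ee
with the PV inverse of $\partial_-$. The two gauge invariant fields $\cA_i$ have the kinetic term $\partial_+\cA_i\,\partial_-\cA_i$ and the Hamiltonian
\be
P^-=\int d^3\bar x\left[\frac12(\partial_j\cA_i)^2-\cA_i(\hat J_i+\epsilon_{ij}\hat K_j)\right]+H_{cur}.
\ee
We write $H_{cur}=H_0+H'$, where
\be
H_0=\frac12\int d^3\bar x\left[(\partial_-^{-1}J^+)^2+(\partial_-^{-1}K^+)^2\right]
\ee
is the choice made in \cite{Prz}. Let $D$ be the Feynman function, with $\Box D=\delta$. The Gaussian integral over $\cA_i$ gives $Z=Z_0\exp(-i\int H'dx^+)$, where
\be\label{Z0}
\fl \ln Z_0=-\frac i2\int\!\!\int\left(J^\mu DJ_\mu+K^\mu DK_\mu\right)+i\int\!\!\int J^\mu(x)\,\omega_{\mu\nu}(x-y)\,K^\nu(y),
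\ee
\be\label{om}
\omega_{ij}=\epsilon_{ij}D,\qquad \omega_{i+}=-\omega_{+i}=\epsilon_{ij}\partial_j\partial_-^{-1}D,\qquad \omega_{-\mu}=\omega_{\mu-}=0 .
\ee
We take (\ref{Z0}) as the definition of the path integral.

The exterior derivative of the 2-form $\omega$ has the components
\begin{eqnarray*}
(d\omega)_{-23}=\partial_-D,\qquad (d\omega)_{+-i}=\epsilon_{ij}\partial_jD,\\
(d\omega)_{+23}=\partial_+D-\Delta_\perp\partial_-^{-1}D=-\partial_+D+\partial_-^{-1}\delta .
\end{eqnarray*}
If $\iota_h\vol$ denotes the contraction of a vector field $h$ with the volume form, these read
\be\label{dom}
d\omega=\iota_{\partial D-\fPV}\vol,\qquad \fPV^\mu=\frac12\,n^\mu\,{\rm sgn}(x^-)\,\delta(x^+)\delta^2(x_\perp).
\ee
Both $\partial^\mu D$ and $\fPV^\mu$ have divergence $\delta$.

Now we specify the sources. The charges $\gamma=(e,g)$ belong to a finitely generated subgroup $\Gamma\subset\R^2$, with the pairing
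\be
\kappa(\gamma,\gamma')=eg'-ge'.
\ee
A \emph{configuration} is a finite sum $c=\sum_k\gamma_kC_k$ of closed oriented polygons carrying charges. Sums with the same currents are identified. Every configuration is the boundary of a polyhedral surface $\sigma=\sum_k\gamma_k\Sigma_k$.

For a vector distribution $h$, a surface $\Sigma$ and a loop $C'$ we define the flux
\be
F_h[\Sigma,C'](a)=\int_{\Sigma\times C'}\pi_a^*(\iota_h\vol),\qquad \pi_a(x,y)=x+a-y .
\ee
This is a convolution of $h$ with a compactly supported measure, hence a distribution in the displacement $a$. It has three elementary properties.
\begin{itemize}
\item[(F1)] It is covariant: $F_{\Lambda h}[\Lambda\Sigma,\Lambda C'](\Lambda a)=F_h[\Sigma,C'](a)$.
\item[(F2)] It vanishes for those $a$ for which $\pi_a(\Sigma\times C')$ misses $\supp h$.
\item[(F3)] By Stokes' theorem, $F_h[\partial V,C']=\int_{V\times C'}\pi_a^*(\partial\!\cdot\! h\;\vol)$. For $\partial\cdot h=\delta$ this is the signed number of intersections of $V+a$ with $C'$.
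\end{itemize}
For charged surfaces and loops we put
\be
\cF_h(\sigma,c')=\sum_{k,l}\kappa(\gamma_k,\gamma'_l)\,F_h[\Sigma_k,C'_l].
\ee
Throughout, the first argument of a two-argument quantity is understood to be displaced by $a$. Identities between functions of $a$ are meant for almost every $a$ satisfying the stated conditions.

The self-interaction of a point charge diverges, so we study the \emph{interaction amplitude}
\be
M(c,c')=\frac{Z[c+c']}{Z[c]\,Z[c']},
\ee
that is, the exponential of the cross terms in $\ln Z$. Since $c$ and $c'$ may contain many loops, $M$ determines $Z$ up to factors belonging to single world lines. We call $M$ \emph{Lorentz invariant} if $M(\Lambda(c+a),\Lambda c')=M(c+a,c')$ for all $c$, $c'$, all proper orthochronous $\Lambda$ and almost every $a$.

The kernel $\omega_{\mu\nu}(x)$ is even in $x$ and antisymmetric in its indices. Therefore two dyons $\gamma C$ and $\gamma'C'$, with $C=\partial\Sigma$, have the mixed cross term
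\be
\fl \kappa(\gamma,\gamma')\oint\!\!\oint\omega_{\mu\nu}\,dz^\mu dz'^\nu=-\kappa(\gamma,\gamma')\int_{C\times C'}\pi_a^*\omega=\kappa(\gamma,\gamma')\left(F_{\fPV}-F_{\partial D}\right)[\Sigma,C'].
\ee
Thus the amplitude for $H'=0$ is
\be\label{M0}
M_0(c,c')=\Mc(\sigma,c')\,\exp\left\{i\cF_{\fPV}(\sigma,c')\right\},\qquad \partial\sigma=c,
\ee
where
\be\label{Mcov}
\fl \Mc(\sigma,c')=\exp\left\{-i\sum_{k,l}(e_ke'_l+g_kg'_l)\oint_{C_k+a}\oint_{C'_l}D(z-z')\,dz\cdot dz'-i\cF_{\partial D}(\sigma,c')\right\}.
\ee
This is a nonzero smooth function of $a$ outside a closed null set (Appendix~A). It is invariant when $\sigma$ and $c'$ are transformed together, but in general it depends on the choice of $\sigma$. By (F3), it depends only on $\partial\sigma$ exactly when the Dirac--Schwinger--Zwanziger (DSZ) condition holds:
\be\label{DSZ}
\kappa(\gamma,\gamma')\in2\pi\Z\qquad\mbox{for all }\gamma,\gamma'\in\Gamma .
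\ee

\section{Lorentz invariance for a general current Hamiltonian}

Let $H'(x^+)$ be any functional of the currents at the LF time $x^+$ which vanishes for zero currents. It may be nonlinear, nonlocal on the LF surface and not translation invariant. It may also contain finitely many $x^+$-derivatives of the currents. With $\Theta=\int H'dx^+$ we have $M=M_0Y$, where
\be
Y(c,c')=\exp\left\{-i\left[\Theta(c+c')-\Theta(c)-\Theta(c')\right]\right\}.
\ee
We require only that $Y$ be defined for almost every $a$.

Suppose that two configurations $p$ and $p'$ occupy disjoint intervals of $x^+$. At each LF time at most one of them is present. Hence, for any further configuration $b$,
\[
H'(b+p+p')-H'(b+p)-H'(b+p')+H'(b)=0
\]
at every time. Taking $b=c+c'$ we obtain
\be\label{fact}
Y(c+p,c'+p')\,Y(c,c')=Y(c+p,c')\,Y(c,c'+p').
\ee

This is all that we need to know about $H'$, and it is convenient to generalize it. Let $S\subset\R^4$ be closed. We say that a nowhere vanishing factor $Y$ has \emph{range} $S$ if $Y(c,0)=Y(0,c')=1$ and if (\ref{fact}) holds whenever the convex hull of $\supp p-\supp p'$ misses $S$. Every instantaneous $H'$ gives a factor of range $\{x^+=0\}$.

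\begin{theorem}\label{T1}
Let $M=M_0Y$, where $Y$ has a range $S$ which contains no Lorentz orbit other than $\{0\}$. In particular, $Y$ may come from any instantaneous current Hamiltonian. Then $M$ is Lorentz invariant if and only if the DSZ condition (\ref{DSZ}) holds and $M=\Mc$.
\end{theorem}

\noindent\emph{Proof.} Sufficiency follows from the remarks after (\ref{Mcov}). Suppose that $M$ is invariant and put
\be\label{X}
X(\sigma,c')=\frac{M(\partial\sigma,c')}{\Mc(\sigma,c')}=\exp\left\{i\cF_{\fPV}(\sigma,c')\right\}Y(\partial\sigma,c').
\ee
Then $X$ is invariant and $X(0,c')=X(\sigma,0)=1$. We shall show that $X=1$.

\emph{Small surfaces.} For charged surfaces $\tau$ and $\tau'$ consider the relation
\be\label{loc}
\frac{X(\sigma+\tau,c'+\partial\tau')}{X(\sigma,c'+\partial\tau')}=\frac{X(\sigma+\tau,c')}{X(\sigma,c')} .
\ee
Let $S_1=S\cup\R n$. Relation (\ref{loc}) holds for all $\sigma$ and $c'$ if $\supp\tau-\supp\tau'$ lies in a convex open set which misses $S_1$. Indeed, the factors $Y$ cancel by (\ref{fact}). The exponentials leave only $\cF_{\fPV}(\tau,\partial\tau')$, which vanishes by (F2).

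The set $S_1$ contains no nonzero orbit either. A line is nowhere dense in such an orbit, so the closed set $S$ would have to contain the whole orbit. Hence each $x\neq0$ has an open ball $U_x\ni x$ and a Lorentz transformation $\Lambda_x$ such that $\Lambda_xU_x$ misses $S_1$. We apply $\Lambda_x$ to all four factors in (\ref{loc}). By invariance, (\ref{loc}) holds whenever $\supp\tau-\supp\tau'$ lies in one of the balls $U_x$.

\emph{Arbitrary surfaces.} Fix $\sigma$ and $c'$. The displacements for which their supports meet form a closed set of dimension at most three. It is therefore enough to prove $X=1$ near a displacement for which the supports are disjoint. We may take this displacement to be $a=0$.

Subdivide $\sigma$ into finitely many pieces $\sigma_i$, each contained in a closed ball $B_i$ which misses $\supp c'$. The complement of $B_i$ in $\R^4$ is simply connected. Thus $c'=\partial\sigma'_i$ for a polyhedral surface $\sigma'_i$ outside $B_i$. The compact set $\supp\sigma_i-\supp\sigma'_i$ avoids the origin, so it is covered by the balls $U_x$. By the Lebesgue covering lemma there are subdivisions
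\[
\sigma_i=\sum_k\tau_k,\qquad \sigma'_i=\sum_l\tau'_l,
\]
such that every set $\supp\tau_k-\supp\tau'_l$ lies in a single ball. These inclusions persist for small $a$.

Put $c'_l=\partial(\tau'_1+\dots+\tau'_l)$ and $c'_0=0$. For any charged surface $\tilde\sigma$, relation (\ref{loc}) says that
\[
X(\tilde\sigma+\tau_k,c'_l)\,/\,X(\tilde\sigma,c'_l)
\]
does not depend on $l$. It equals one for $l=0$, and the last $c'_l$ is $c'$. Therefore $X(\tilde\sigma+\tau_k,c')=X(\tilde\sigma,c')$. Adding the pieces $\tau_k$ of all the $\sigma_i$ one at a time, we find $X(\sigma,c')=X(0,c')=1$. Only finitely many identities were used, so this holds for almost every small $a$.

\emph{Closed surfaces.} Finally take $\sigma=\gamma\,\partial V$ and $c'=\gamma'C'$, where $C'$ crosses a tetrahedron $V$ exactly once and transversally. Since $\partial\sigma=0$, the factor $Y$ in (\ref{X}) equals one. By (F3), $X=\exp\{\pm i\kappa(\gamma,\gamma')\}$ on an open set of displacements. Hence $X=1$ gives both (\ref{DSZ}) and $M=\Mc$. \hfill$\Box$

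\medskip

Thus no instantaneous term can restore invariance for unquantized charges. For quantized charges all invariant Hamiltonians give the same amplitude. This includes the electric--electric and magnetic--magnetic sectors, and it excludes any additional many-body phase. The amplitude (\ref{Mcov}) is automatically invariant under duality rotations of the charges.

The theorem is not tied to the LF. An ET string $f$ corresponds to $Y=\exp\{i\cF_{f-\fPV}\}$. After any ET current Hamiltonian is added, the range is still contained in $\{x^0=0\}\cup\R n$. Some restriction on the range is necessary, however. The factor $Y$ which simply cancels the mixed term in (\ref{Z0}) gives an invariant amplitude for arbitrary charges.

\section{Principal value prescription and odd Dirac numbers}

It remains to find Hamiltonians which produce $\Mc$. We write
\be
\fl \fPV=f_+-\frac12\,\ell,\qquad f_+=n\,\theta(x^-)\delta(x^+)\delta^2(x_\perp),\qquad \ell=n\,\delta(x^+)\delta^2(x_\perp).
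\ee
The fluxes $F_{f_+}$ and $F_\ell$ count, with signs, the intersections of $\pi_a(\Sigma\times C')$ with a half-line and with a full line. Both are integers. The second counts the pairs $x\in\Sigma+a$, $y\in C'$ with equal $x^+$ and $x_\perp$. With a suitable orientation it is therefore the linking number ${\rm Lk}(C,C')$ of the two loops projected along $n$ into the space $(x^+,x_\perp)$.

Assume (\ref{DSZ}) and introduce the Dirac numbers $N=\kappa/2\pi$. Then (\ref{M0}) becomes
\be\label{sign}
M_0(c,c')=\Mc(c,c')\prod_{k,l}(-1)^{N(\gamma_k,\gamma'_l)\,{\rm Lk}(C_k,C'_l)} .
\ee

The sign can be removed by an instantaneous term. Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma$ and decompose $(J,K)=\sum_\alpha\gamma_\alpha j_\alpha$, where each $j_\alpha$ is a current of loops with integer weights. Define a symmetric integer form $B$ by
\be
B_{\alpha\alpha}=0,\qquad B_{\alpha\beta}=B_{\beta\alpha}=N(\gamma_\alpha,\gamma_\beta)\quad\mbox{for }\alpha<\beta .
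\ee
Then $B(\gamma,\gamma')\equiv N(\gamma,\gamma')$ modulo 2 on all of $\Gamma$. Let $\varphi$ be the polar angle in the transverse plane, let $\bar j=\int j\,dx^-$, and put
\be\label{Htop}
H_{top}=\frac12\sum_{\alpha,\beta}B_{\alpha\beta}\int d^2x_\perp d^2y_\perp\;\bar j^+_\alpha(x_\perp)\,(\partial_i\varphi)(x_\perp-y_\perp)\,\bar j^i_\beta(y_\perp).
\ee

\begin{theorem}\label{T2}
The choice $H_{cur}=H_0$ gives a Lorentz invariant amplitude if and only if $\kappa(\gamma,\gamma')\in4\pi\Z$ for all charges. The choice $H_{cur}=H_0+H_{top}$ gives an invariant amplitude for every group $\Gamma$ which satisfies the DSZ condition.
\end{theorem}

\noindent\emph{Proof.} By theorem~\ref{T1}, $M_0$ is invariant exactly when (\ref{DSZ}) holds and the product in (\ref{sign}) equals one. Two loops can have ${\rm Lk}=\pm1$ on an open set of displacements, so this means that all $N$ are even.

For the second statement consider the 2-form $\eta=(2\pi)^{-1}\delta(x^+)\,dx^+\wedge d\varphi$. It satisfies
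\[
d\eta=-\delta(x^+)\delta^2(x_\perp)\,dx^+\wedge dx^2\wedge dx^3=\iota_\ell\vol .
\]
Stokes' theorem gives $\oint\!\oint\eta_{\mu\nu}dz^\mu dz'^\nu=-F_\ell=-{\rm Lk}(C,C')$, which is symmetric in the two loops. Since $\partial_i\varphi$ is odd, we have
\[
\int H_{top}\,dx^+=\frac\pi2\sum_{\alpha,\beta}B_{\alpha\beta}\int\!\!\int j^\mu_\alpha(x)\,\eta_{\mu\nu}(x-y)\,j^\nu_\beta(y).
\]
The cross terms give $Y=\prod_{k,l}\exp\{i\pi B(\gamma_k,\gamma'_l)\,{\rm Lk}(C_k,C'_l)\}$. This cancels the product in (\ref{sign}). \hfill$\Box$

\medskip

For two particles moving forward in $x^+$, the term (\ref{Htop}) equals $-\frac12B\,d\varphi/dx^+$, where $\varphi$ is their relative angle. This is the familiar statistical interaction of anyons \cite{Wil}. For odd $N$ it gives a sign for each full turn. Such a mixed term is absent from the Hamiltonian of \cite{Prz}, which therefore cannot describe Dirac's minimal monopole.

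For two basis charges with $\alpha<\beta$, the total noncovariant phase is
\be
2\pi N\left(F_{\fPV}+\frac12F_\ell\right)=2\pi NF_{f_+}.
\ee
Adding $H_{top}$ thus amounts to using the one-sided inverse of $\partial_-$ in their mixed interaction. Susskind's conjecture is therefore true for external point charges: an inverse of $\partial_-$ is the only nonlocal operator needed. If some Dirac number is odd, this inverse cannot be the PV one throughout.

\section{Other prescriptions, string functions and regulators}

We now give up any restriction on the range and consider Schwinger's general kernel. This means that $\fPV$ in (\ref{dom}) is replaced by a complex vector distribution $f$ with $\partial\cdot f=\delta$. We take an electric and a magnetic loop, with $\kappa=eg\neq0$. The noncovariant factor is $\exp\{i\kappa F_f\}$, and by (F1) a Lorentz transformation multiplies it by $\exp\{i\kappa F_{\Lambda^{-1}f-f}\}$.

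We call $h$ \emph{quantized} if, for all $\Sigma$ and $C'$, the distribution $\kappa F_h[\Sigma,C']$ is a locally integrable function with values in $2\pi\Z$. We call $f$ \emph{invariant} if $\Lambda f-f$ is quantized for every $\Lambda$. A quantized $f$ is clearly invariant. It gives the amplitude $\Mc$, and by (F3) it forces $\kappa\in2\pi\Z$.

\begin{theorem}\label{T3}
Let $\partial\cdot f=\delta$, and suppose that either
\begin{itemize}
\item[{\rm(a)}] $f=nG$ for a distribution $G$, which is the general prescription for the pole $1/k_-$, or
\item[{\rm(b)}] $f$ is a locally finite vector measure.
\end{itemize}
Then $f$ is invariant if and only if it is quantized. In case {\rm(b)} this holds if and only if $\kappa f/2\pi$ is the sum of a constant vector and a measure with integer slices.
\end{theorem}

Here \emph{integer slices} means that the flux through almost every hyperplane of each parallel family consists of point masses with integer weights. In other words, $f$ consists of infinitely thin strings with quantized flux. The constant vector does not contribute to $F_f$.

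\medskip

\noindent\emph{Proof.} Case (b) is proved in Appendix~B. In case (a), let $f$ be invariant and let $\tau$ be a triangle with a timelike edge. The plane of $\tau$ contains a null vector, which some $\Lambda$ maps to a multiple of $n$. The form $\iota_n\vol$ pulls back to zero on $\Lambda\tau\times\Lambda C'$, so $F_f[\Lambda\tau,\Lambda C']=0$. By (F1),
\be\label{tri}
\kappa F_f[\tau,C']=-\kappa F_{\Lambda^{-1}f-f}[\tau,C']\in2\pi\Z .
\ee
Take a nondegenerate tetrahedron with six timelike edges and a loop which crosses it once. Summing (\ref{tri}) over the faces and using (F3), we get $\kappa\in2\pi\Z$.

Now let $\Sigma$ be arbitrary. Let $\Sigma_0$ be the cone over $\partial\Sigma$ from a point in the timelike future of all its vertices. Every triangle of $\Sigma_0$ has a timelike edge, so $\kappa F_f[\Sigma_0,C']\in2\pi\Z$. The surface $\Sigma-\Sigma_0$ is closed, so its flux is an integer by (F3). Hence $f$ is quantized. \hfill$\Box$

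\medskip

As a first application take $f=f_++\lambda\ell$, a weighted mean of the two one-sided prescriptions. Its flux is $F_{f_+}+\lambda\,{\rm Lk}$. It is therefore invariant exactly when $N$ and $\lambda N$ are both integers. The PV case is $\lambda=-1/2$.

Next consider the Mandelstam--Leibbrandt (ML) prescription \cite{ML}, $1/(k_-+i0\,{\rm sgn}\,k_+)$. Its kernel is
\be
f_{\rm ML}=\fPV-\frac{i}{2\pi}\,n\,\delta^2(x_\perp)\,{\rm PV}\frac1{x^+}.
\ee
We have
\[
\delta^2(x_\perp)\,{\rm PV}\frac1{x^+}\;\iota_n\vol=-d\left[\ln|x^+|\,\delta^2(x_\perp)\,dx^2\wedge dx^3\right],
\]
so Stokes' theorem gives
\be\label{MLmod}
\left|\exp\{i\kappa F_{f_{\rm ML}}\}\right|=\prod_\nu|t_\nu|^{-\varepsilon_\nu\kappa/2\pi}.
\ee
The product runs over the crossings of the transverse projections of the two loops. The sign of a crossing is $\varepsilon_\nu$, and $t_\nu$ is the difference of the LF times at it. For two crossings of opposite sign with $|t_1|\neq|t_2|$, the modulus (\ref{MLmod}) differs from one. Thus the ML prescription violates Lorentz invariance for \emph{every} $\kappa\neq0$. By part (b), the same is true of a string of finite thickness, and of an average of straight strings over a continuous distribution of directions.

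Finally, a Pauli--Villars regularization was suggested in \cite{Prz}. Replace $D$ in (\ref{om}) by a finite combination $D_{reg}=\sum_jc_jD_{m_j}$ of Feynman functions with distinct masses, at least one of them nonzero. The calculation of section~2 gives the noncovariant factor $\exp\{i\kappa F_{nG}\}$, now with $\partial_-G=\rho=\Box D_{reg}$. At spacelike points $\rho=-\sum_jc_jm_j^2D_{m_j}$ is smooth and not constant.

The derivation of (\ref{tri}) did not use the divergence of $f$. Invariance would therefore require
\be\label{reg}
\kappa\int_{V\times C'}\pi_a^*(\rho\,\vol)\in2\pi\Z
\ee
for every tetrahedron $V$ with timelike edges. Choose a spacelike point $a$, such a $V$, and a vector $w$ parallel to $V$ with $\partial_w\rho(a)\neq0$. Let $C'$ bound a parallelogram with the edges $w$ and $r$, where $r$ is transversal to $V$. Scale $V$ and $C'$ towards the origin by $\varepsilon$. Only the two edges parallel to $r$ contribute, and the integral equals a nonzero constant times $\varepsilon^5\partial_w\rho(a)$, up to $O(\varepsilon^6)$. This contradicts (\ref{reg}) on an open set of displacements. Hence this regularization of the mixed propagator breaks Lorentz invariance at all finite regulator masses, for every $\kappa\neq0$.

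\section{Conclusions and further prospects}

For external point charges, the three questions left open in \cite{Prz} now have complete answers. Lorentz invariance holds with the current Hamiltonian $H_0+H_{top}$, and with $H_0$ alone only for even Dirac numbers. The DSZ condition is necessary for every possible current Hamiltonian. A suitable inverse of $\partial_-$ is the only nonlocality required. Moreover, the invariant interaction amplitude is unique.

The reason is simple. A current Hamiltonian acts only at equal LF times, and two distinct events have different LF times in some Lorentz frame. This fixes the amplitude for small separated loops. Factorization then fixes it for all loops, and the construction is consistent only for quantized charges.

Our statements concern closed polygonal world lines in almost every relative position. They do not fix the factors of single world lines, which contain the mass renormalization and the self-linking of a dyon. We have not constructed the sum over world lines for dynamical matter. The results of section~5 show that such a construction cannot keep the invariance of each term if it uses the ML prescription or a Pauli--Villars regulator in the mixed propagator. It would also be interesting to extend theorem~\ref{T3} to all distributions $f$. There one must allow for Lorentz invariant summands such as $\partial^\mu D$.

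\appendix

\section{LF notation and the Feynman function}

We use $\hbar=c=1$, $x^\pm=(x^0\pm x^1)/\sqrt2$, $x_\perp=(x^2,x^3)$, $\bar x=(x^-,x_\perp)$ and $\epsilon_{23}=1$. Further,
\[
\fl x\cdot x=2x^+x^--x_\perp^2,\qquad \Box=2\partial_+\partial_--\Delta_\perp,\qquad \vol=dx^+\wedge dx^-\wedge dx^2\wedge dx^3 .
\]
The only nonzero component of $n$ is $n^-=1$. Lorentz transformations act on vector fields by $(\Lambda h)(x)=\Lambda h(\Lambda^{-1}x)$. The function $D$ is a constant multiple of $(x\cdot x-i0)^{-1}$.

The expression $\partial_-^{-1}D$ in (\ref{om}) needs a definition, because $n$ lies on the light cone. We cut the PV kernel at $|x^-|=L$ and call the result $G_L$. In (\ref{om}) we replace $\partial_-^{-1}D$ by $G_L*D$, and in $\omega_{ij}$ we replace $D$ by
\[
D_L=\partial_-G_L*D=D-\frac12\left[D(x-Ln)+D(x+Ln)\right].
\]
Then $d\omega=\iota_{\partial D_L-nG_L}\vol$ holds exactly. On the support of a test function and for large $L$,
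\[
D(x\mp Ln)=\frac{\rm const}{2(x^-\mp L)}\left[x^+-\frac{x_\perp^2}{2(x^-\mp L)}\pm i0\right]^{-1}.
\]
The Hilbert transform in $x^+$ of a test function is bounded, so $D_L-D=O(1/L)$ as a distribution. The cross terms for closed loops depend only on $d\omega$. They therefore converge to those used in (\ref{M0}).

For the smoothness of (\ref{Mcov}), consider $s=(x+a-y)\cdot(x+a-y)$ on products of the faces, edges and vertices of $\Sigma$ and $C'$. As a function of $(x,y,a)$ it is a submersion wherever $x+a-y\neq0$. By Sard's theorem, for $a$ outside a null set, zero is a regular value of $s$ on each of these finitely many products. The exceptional set is closed by compactness. Outside it, the integrals of $D$ and $\partial D$ are smooth in $a$.

\section{String functions which are measures}

We prove theorem~\ref{T3}(b). Let $h$ be a vector measure whose divergence is a measure, and let $\xi\neq0$ be a covector. For a test function $\chi$, consider the image of $\chi\,\xi\cdot h$ under $x\mapsto t=\xi\cdot x$. Its derivative is the image of the measure $\partial\cdot(\chi h)$, so it is absolutely continuous. Hence
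\[
\xi\cdot h=\int h_{\xi,t}\,dt,
\]
where the slices $h_{\xi,t}$ are measures on the hyperplanes $\xi\cdot x=t$. In particular, $h$ has no point masses. The flux through a polytope in such a hyperplane is, up to orientation, its $h_{\xi,t}$-measure. It is a locally integrable function of the position of the polytope.

Integer slices give integer values of $F_h$, and a constant vector gives $F_h=0$ because $C'$ is closed. This proves sufficiency. For necessity, let $f$ be invariant and put $q=\kappa f/2\pi$ and $b=\Lambda q-q$.

\emph{Step 1: fluxes through boxes.} Let $\Phi(u,v,w)(a)$ be the flux of $b$ through the parallelepiped with corner $a$ and edges $u,v,w$. Let $\Delta_r$ be the difference operator for the shift $a\to a+r$. The sign $\equiv$ will denote equality modulo integer valued functions. When $\Sigma$ is a parallelogram and $C'$ bounds a parallelogram, invariance gives
\[
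\Delta_r\Phi(u,v,w)\equiv\Delta_w\Phi(u,v,r).
\]
Thus $R(u,v,w,r)=\Delta_r\Phi(u,v,w)$ is antisymmetric in its first three arguments and, modulo integers, symmetric in the last two. Applying the exchanges of the middle pair and of the last pair alternately, three times each, gives $R\equiv-R$. So $2R\equiv0$.

Also $\Delta_u\Phi(u,v,w)\equiv\Delta_w\Phi(u,v,u)=0$, and hence $\Phi(2u,v,w)\equiv2\Phi(u,v,w)$. It follows that $R(2u,v,w,r)\equiv2R(u,v,w,r)\equiv0$ for all arguments. By Fubini's theorem, each $\Phi(u,v,w)$ is almost everywhere constant modulo $\Z$.

\emph{Step 2: slices of $b$.} Let $u,v,w$ be a basis of the kernel of $\xi$. Let $\phi_m\in\mathbb{C}/\Z$ be the constant for the edges $2^{-m}u,2^{-m}v,2^{-m}w$. Subdivision gives $\phi_m=8\phi_{m+1}$. Since $b$ is a measure, the local mean of $|\Phi|$ is $O(8^{-m})$, so $\phi_m$ has a representative of this size. For large $m$ these representatives obey the same relation, and so they are proportional to $8^{-m}$.

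Subtract the corresponding multiple of Lebesgue measure from the slices. What remains is, for almost every $t$, an integer on all small cells of a generic dyadic grid. It is therefore a sum of integer point masses. The subtracted term is the absolutely continuous part of $\xi\cdot b$, so it is linear in $\xi$. Thus
\be\label{bdec}
b=z_\Lambda\,d^4x+b_s,
\ee
where $z_\Lambda$ is a constant vector and $b_s$ has integer slices.

\emph{Step 3: the thin part of $q$.} Call a Borel subset of $\R^4\setminus\{0\}$ \emph{thin} if it meets every Lorentz orbit in a set of zero three-dimensional volume. Thin sets have zero Lebesgue measure. A set which meets every hyperplane $\xi\cdot x=t$ in a countable set is thin, by Fubini's theorem on each orbit. Hence $b_s$ is concentrated on a thin set.

Thin sets are stable under countable unions and Lorentz transformations. There is therefore a unique decomposition $q=q_s+q_d$ in which $q_s$ is concentrated on a thin set $T$ and $q_d$ vanishes on all thin sets. Comparison with (\ref{bdec}) gives
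\be\label{split}
\Lambda q_s-q_s=b_s,\qquad \Lambda q_d-q_d=z_\Lambda\,d^4x .
\ee
For $x\neq0$, the set of $\Lambda$ with $\Lambda^{-1}x\in T$ has zero Haar measure. By Fubini's theorem, $|q_s|(\Lambda T)=0$ for almost every $\Lambda$. For such a $\Lambda$, the measure $q_s$ is the restriction of $-b_s$ to $T\setminus\Lambda T$. Restriction to a Borel set preserves integer slices, so $q_s$ has integer slices.

\emph{Step 4: the remaining part.} By (\ref{split}), $z_\Lambda$ is smooth in $\Lambda$ and satisfies $z_{\Lambda\Lambda'}=z_\Lambda+\Lambda z_{\Lambda'}$. The Lorentz group is connected and semisimple, so Whitehead's lemma gives $z_\Lambda=\Lambda z-z$ for a fixed vector $z$. Then $h=q_d-z\,d^4x$ is a Lorentz invariant measure:
\[
(x_\mu\partial_\nu-x_\nu\partial_\mu)h_\lambda=g_{\nu\lambda}h_\mu-g_{\mu\lambda}h_\nu .
\]
Multiplying by $x_\rho$ and antisymmetrizing in $\rho,\mu,\nu$, we find $x\wedge h=0$. Away from the origin, therefore, $h^\mu=x^\mu m$. The scalar measure $m$ is invariant, so locally it is a measure in the single variable $s=x\cdot x$.

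Consider a four-dimensional box of size $\varepsilon$ near a point $x\neq0$, with no face tangent to the orbit of $x$. The flux of $h$ through its boundary is an integer, since the fluxes of $q$ and $z$ vanish and that of $q_s$ is an integer. On each face, $s$ can be used as one of three coordinates. The flux is thus $O(\varepsilon^2)$, uniformly in the position of the box, and it must vanish for small $\varepsilon$. Letting $\varepsilon\to0$ we get $\partial\cdot h=0$ near $x$, that is,
\[
4m+2s\,\frac{dm}{ds}=0 .
\]
In each of the three components of $\{s\neq0\}$ this gives $m={\rm const}/s^2$. Each component borders on the light cone, where $m$ is locally finite, so all three constants vanish. The only remaining candidate is a multiple of $\delta(s)$ on each half of the cone. It fails too, because $4\delta+2s\delta'=2\delta$. Hence $h=0$ and $q=z\,d^4x+q_s$, as claimed. \hfill$\Box$

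\end{document}
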